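\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dip}{\operatorname{dip}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lin}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exa}{Example}
\newtheorem{rem}{Remark}
\newtheorem{assumption}{Assumption}

\begin{document}
\title{Quantized Hall response for noisy Lindblad dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the integer quantum Hall effect can be a stable phase of an open
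system. For any exponentially localized band projection of lattice fermions,
coupled to local particle reservoirs, we construct a time independent,
quasi-local, charge conserving Lindbladian that has a noise threshold. If an
arbitrary local, charge conserving Lindbladian of strength below the threshold
is added, the Hall conductivity on a torus of side $L$ remains the Chern number
over $2\pi$, and the longitudinal conductivity remains zero, up to
$O(e^{-L^\eta})$. Any $\eta<1/2$ can be prescribed, and the threshold does not
depend on $L$. The perturbation may be interacting and the stationary state may
have full rank. Quantization persists at finite electric field and for Thouless
pumps run at finite speed.
\end{abstract}

\section{Introduction}

The Hall conductance of a gapped, isolated system with a unique ground state is
an integer multiple of $1/2\pi$, and it does not move when the Hamiltonian is
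perturbed \cite{TKNN,AS,HM,GMP}. We ask whether this can remain true when the
perturbation is a Lindbladian.

Avron, Fraas and Graf \cite{AFG} gave a partial answer. They found that the
adiabatic response of a \emph{flux}, meaning a rate $\lin^*X$, is fixed by the
geometry of the stationary states. A bath that leaves these states in place
therefore has no effect on it; see also \cite{AFGK,ABFJ}. They proposed
carrying the theory over to extended systems of fermions. There one meets two
obstacles. The current around a torus is not a flux, because position is
multivalued. And a generic bath does not leave the stationary state in place.
However weak it is, it creates a positive density of particles and holes, and
these conduct.

\begin{exa}[A leak]\label{leak}
Let a bath occasionally lift an electron out of a filled band and displace it
to the right. Let a second bath absorb the electron and refill the hole, each
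where it is found. The band stays almost full, yet a current flows without any
field. To cancel it, something must send each charge back without having seen
it leave.
\end{exa}

Accordingly, the positive results for open systems concern special baths, or
quantities other than transport. Dissipation can prepare states close to Chern
insulators \cite{BZD,Goldstein}, and mixed states carry integer invariants
\cite{Bardyn}. But the Hall conductance of such a state need not equal its
Chern number \cite{SG}, and charge conserving noise is generally expected to
lead to hydrodynamics rather than to an insulator, see e.g.\ \cite{Hauser}. We
know of no earlier Lindbladian whose Hall conductance has been shown to stay
quantized under all weak, local, charge conserving noise.

We construct one. It has the form $\lin_0+\cC$. The first term relaxes the
fermions to a filled band $P$ by exchanging particles with local reservoirs.
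The second, the \emph{corrector}, moves charge between the reservoirs and knows
nothing about the noise. Our main result, Theorem~\ref{main}, says that for
every noise $\cV$ below a threshold the response matrix of $\lin_0+\cC+\cV$ is
\[
L^{-2}F_{\mu\nu}=\frac{\Ch(P)}{2\pi}\,\varepsilon_{\mu\nu}+O(e^{-L^\eta}).
\]
The current is the total one, including all that is carried by the noise and by
the corrector. There is no average over boundary conditions, no detailed
balance and no hypothesis on the perturbed stationary state.
Theorem~\ref{drive} extends the result to driving at a rate independent of $L$
and to time dependent noise.

The two obstacles are removed together. From the positions of the charges we
compute a single valued polarization. Outside a set of configurations of
probability $O(e^{-L^\eta})$, a local displacement of charge changes it by
exactly the dipole moment of the displacement. The current is then a flux up to
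a negligible remainder (Theorem~\ref{flux}), and its response is the
expectation of a commutator, as in \cite{AFG}.

The corrector borrows from the theory of fault tolerance. Pairing defects by
cheapest paths goes back to \cite{DKLP}, and decoding with conserved integer
charges is studied in \cite{Temkin}. Correction on a hierarchy of scales is the
idea of \cite{Gacs,Harrington}, and underlies the recent two dimensional
quantum memories \cite{BDL,DST}. We also use the familiar fact that a band and
its complement are together trivial, see e.g.\ \cite{KS}. The present problem
differs from that of a memory in three ways. A Hall state has no local
commuting checks \cite{KF}. The noise may be coherent and there is no clock.
And the protected quantity is a response coefficient of the exact stationary
state.

The result is an existence theorem. The corrector is engineered and not
translation invariant, its tails are stretched exponential, and the reservoirs
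have unlimited capacity.

\section{Lindbladians}

We write Lindbladians as
\[
\lin\rho=-i[H,\rho]+\sum_a\bigl(2\Gamma_a\rho\Gamma_a^*
-\Gamma_a^*\Gamma_a\rho-\rho\Gamma_a^*\Gamma_a\bigr).
\]
If $\cE$ is a channel, then $\cE-1$ is of this form, with the Kraus operators
of $\cE$ over $\sqrt2$ as jump operators. Second quantization is denoted by
$\dG$.

\subsection{Bands and islands}

Let $\Lambda=\Z^2/L\Z^2$, with distances in the maximum norm. Each site carries
$d$ fermion modes $c_x$; the orbital index is suppressed and summed over. Each
site also carries an \emph{island}, a copy of $\ell^2(\Z)$ with charge $n_x$
and a unitary $S_x$ that raises it by one. The islands are local reservoirs,
like the probes of \cite{Buttiker}. We include them in the system so that all
charge is accounted for. Shifts at different sites anticommute with each other
and with the fermions, so that charge conserving operators are even.

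\begin{assumption}[Band]\label{band}
$P$ is an orthogonal projection on $\ell^2(\Z^2;\mathbb C^d)$ that commutes
with translations by $L\Z^2$ and obeys $\|P(x,y)\|\le C_0e^{-c_0|x-y|}$.
\end{assumption}

The control is a constant vector potential $A\in\mathbb R^2$, and
$\partial_\mu=\partial/\partial A_\mu$. On the torus the band and its adiabatic
curvature are
\[
P_A(x,y)=\sum_{y'\in y+L\Z^2}e^{iA\cdot(x-y')}P(x,y'),\qquad
\Omega_{\mu\nu}=i\tr P_A[\partial_\mu P_A,\partial_\nu P_A].
\]
The integral of $\Omega_{12}$ over $[0,2\pi/L]^2$ is $2\pi$ times the Chern
number $\Ch(P)\in\Z$. Only paths that wind around the torus make the trace
depend on $A$. Hence
\begin{equation}\label{chern}
\Omega_{\mu\nu}=L^2\,\frac{\Ch(P)}{2\pi}\,\varepsilon_{\mu\nu}+O(e^{-cL}).
\end{equation}
Let $\psi_A$ be the state with $\Ran P_A$ filled, its complement empty, and
$n=0$. We work in the sector that has the total charge of $\psi_A$.

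\subsection{Currents}

A \emph{hop} is a charge conserving product of fermion operators, shifts and
bounded functions of the $n_x$. Its factors are labelled by points of $\Z^2$,
so that winding is recorded. It changes the charge at $x$ by a definite amount
$\delta(x)$, and its dipole is $\dip\delta=\sum x\,\delta(x)$. All our
Hamiltonians and jump operators are sums of hops. They depend on $A$ by minimal
coupling, which multiplies each hop by $e^{iA\cdot\dip\delta}$.

The current is minus the virtual work of \cite{AFG},
\[
I_\mu=-\partial_\mu H-i\sum_a\bigl(\Gamma_a^*\,\partial_\mu\Gamma_a
-\partial_\mu\Gamma_a^*\,\Gamma_a\bigr).
\]
Each local term of $\lin$ contributes the rate at which it changes the dipole
moment, and $I_\mu/L^2$ is the current density. Let $\lin_{A,A'}$ be obtained
by evaluating the operators to the left of $\rho$ at $A$ and those to the right
at $A'$. Then
\begin{equation}\label{current}
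\tr(I_\mu\rho)=-i\,\partial_\mu\tr(\lin_{A,A'}\rho)\big|_{A'=A}.
\end{equation}

\subsection{Relaxation and noise}

Let $\cD_x$ be the dissipator with jump operators
\[
\Gamma_x^+=S_x\,(P_A^\perp c)_x,\qquad \Gamma_x^-=S_x^*\,(P_Ac)_x^*,
\qquad (P_A^\perp=1-P_A).
\]
It absorbs a particle or a hole and puts its charge on the island at $x$. Set
\[
\lin_0=-i[H_0,\cdot\,]+\sum_x\cD_x,\qquad
H_0=\Delta\sum_{x,\pm}\Gamma_x^{\pm*}\Gamma_x^\pm .
\]
Here $H_0$ is the flat band Hamiltonian, with any gap $\Delta\ge0$.

\begin{assumption}[Noise]\label{noise}
$\cV=\sum_{x\in\Lambda}\cV_x$, where $\cV_x$ is a Lindbladian. Its Hamiltonian
$H_x$ and its jump operators $\Gamma_{x,a}$ act on fermions and islands within
distance $\ell_0$ of $x$, conserve the total charge, and change each $n_y$ by
at most $\ell_0$. The \emph{strength} of $\cV$ is
$\epsilon=\max_x\bigl(\|H_x\|+\sum_a\|\Gamma_{x,a}\|^2\bigr)$.
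\end{assumption}

Dispersion, disorder, interactions, dephasing and heating are all allowed.

\section{Polarization}\label{sec:pol}

This section is classical. It concerns charge configurations
$q\in\Z^\Lambda$. Given $0<\eta<1/2$, choose an integer $m\ge16$ such that
\begin{equation}\label{scales}
\eta_0:=\frac{\log(m/4)}{\log b}>\eta,\qquad b:=10^5m^2 .
\end{equation}
We take $L=b^{k+1}$ and put
\[
\Lambda_j=b^j\Z^2/L\Z^2,\qquad \gamma_j=e^{-(m/4)^j},\qquad
\gamma=\gamma_k=e^{-(L/b)^{\eta_0}}.
\]
Note that $\gamma_{j-1}^m=\gamma_j^4$. Positive constants $C,c$ may depend on
$d,C_0,c_0,\ell_0,\Delta,m$, but not on $L$ or $A$.

A \emph{node} of level $j$, $0\le j\le k$, is a point of $\Lambda_j$ with the
label $j$. For such a node $v$, let $B_v$ be the closed square of radius $b^j$
about $v$, and $O_v$ the open square of radius $2b^j$. A node $y$ of level $i$
starts a chain $y_i=y,y_{i+1},\dots,y_k$, where $y_{j+1}$ is a point of
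$\Lambda_{j+1}$ nearest to $y_j$. The squares $B_{y_j}$ increase. We continue
the chain formally to levels $j>k$ by setting $B_{y_j}=\Lambda$. A
\emph{$y$-class} is a set of all configurations with given total charge and
given values outside $B_y$.

\subsection{Cells and flows}

For $1\le j\le k$, the \emph{grid} of horizontal and vertical lines through
$\Lambda_j$ cuts the torus into open faces, open edges and points. The faces
and edges are the \emph{cells} of level $j$. The sites and bonds of such a cell
are the points and the open nearest neighbor bonds of $\Lambda_{j-1}$ that lie
in it. Every site outside $\Lambda_k$ is a site of exactly one cell.

A \emph{flow} is an antisymmetric integer function on oriented bonds. Give the
bonds of a cell $c$ rationally independent weights $\omega_e\in[1,2]$. For
charges $s$ on the sites of $c$, let $E_c(s)$ be a flow on the bonds of $c$
that minimizes the cost $\sum\omega_e|E(e)|$, subject to $\dv E=s$ at the sites
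of $c$. There is no condition on the boundary of $c$.

\begin{prop}[Cheapest flows]\label{flows}
The minimizer is unique. Moreover:
\begin{enumerate}
\item[(a)] Adding a unit charge to $s$ changes $E_c(s)$ by a unit flow along a
path from that charge to the boundary.
\item[(b)] If $E$ obeys the same constraint and is supported on at most $M$
bonds, then $E-E_c(s)$ is a sum of unit flows along loops and along paths with
both ends on the boundary. Each of them meets the support of $E$ and has length
at most $3M$.
\end{enumerate}
\end{prop}

\begin{proof}
By rational independence, two minimizers agree up to sign on every bond. If
they differed, their average would be a cheaper integer flow.

Recall that any flow is a sum of unit flows along simple loops and along simple
paths from sources to sinks, all running in the direction of the flow. For (a),
decompose the difference of the two minimizers in this way as
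$E'-E=\pi+\zeta$, with $\pi$ the path that starts at the added charge. On each
bond $\pi$ and $\zeta$ do not have opposite signs, so by convexity
$|E+\pi|+|E+\zeta|\le|E'|+|E|$. Now $E+\pi$ competes with $E'$, and $E+\zeta$
with $E$. Uniqueness gives $\zeta=0$.

For (b), let $\pi$ occur in the decomposition of $E-E_c(s)$. Adding $\pi$ to
$E_c(s)$ respects the constraint. It lowers the cost by at least $1$ on each
bond of $\pi$ outside the support of $E$, and raises it by at most $2$ on each
of the others. So at least a third of $\pi$ lies in that support.
\end{proof}

To \emph{empty} a cell with content $s$ is to subtract $\dv E_c(s)$ from the
configuration. This moves the content to the boundary. Starting from $q_0=q$,
empty the faces of level $1$, then the edges of level $1$, then the faces of
level $2$, and so on. Let $s_c$ be the content of $c$ when its turn comes, and
let $q_j$ be the configuration after level $j$. It lives on $\Lambda_j$, and
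\begin{equation}\label{coord}
q_j=q_k+\sum_{c\text{ of level}>j}\dv E_c(s_c).
\end{equation}
A cell passes charge only to later cells and to $\Lambda_k$. Hence
$q\mapsto((s_c),q_k)$ is a bijection, with inverse given by (\ref{coord}) for
$j=0$. In these coordinates the \emph{polarization} is
\[
W(q)=\sum_c\dip\bigl(\dv E_c(s_c)\bigr)+\sum_{x\in\Lambda_k}x\,q_k(x),
\]
with $x\in[0,L)^2$ in the last sum. We shall also use
\[
f_j(q)=\sum_{c\text{ of level }j}\|s_c\|_1\quad(j\le k),\qquad
f_{k+1}(q)=\|q_k\|_1 .
\]
The function $f_j$ depends only on $q_{j-1}$. By Prop.~\ref{flows}(a), a unit
charge added to $q$ is handed on as a single unit through at most two cells of
each level. So, in the $\ell^1$ norm, $f_j$ is $2$-Lipschitz and $W$ is
$CL$-Lipschitz. Likewise $|W|\le\sum_jb^jf_j$.

Let $u$ be a node of level $j\ge1$. The \emph{reset} $r_u$ sets $s_c=0$ for all
$c\subset O_u$ and keeps the other coordinates. A cell of level $\le j$ either
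lies in $O_u$ or has its closure disjoint from $O_u$. Therefore $r_u$ simply
empties the cells in $O_u$ in their order. The increment $r_uq-q$ is neutral,
is supported in $\overline{O_u}\subset B_{u_{j+1}}$, and is a $2$-Lipschitz
function of $q|_{O_u}$. Its dipole is $W(r_uq)-W(q)$.

Let $q,q'$ be in the same $y$-class, with $y$ of level $i\le j\le k$. A cell of
level $\le j$ either misses $B_{y_j}$ or has its closure in it. So $q'_j-q_j$
is neutral and supported in $B_{y_j}$, and $s'_c=s_c$ outside $B_{y_k}$. That
square does not wind around the torus, and (\ref{coord}) gives
\begin{equation}\label{exact}
q'_k=q_k\quad\Longrightarrow\quad W(q')-W(q)=\dip(q'-q).
\end{equation}

\subsection{Correctable configurations}

We need a criterion for $q'_j=q_j$. Let $v$ be a node of level $j\ge1$, and let
$Z\subset\Lambda_{j-1}$ have at most $m$ points, thought of as places where
errors occurred. Call a bond of $\Lambda_{j-1}$ \emph{allowed} if it lies
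within distance $8b^{j-1}$ of a point of $Z$, or lies on the grid of level $j$
within distance $2000\,m\,b^{j-1}$ of a point of $Z$. We say that $Z$
\emph{explains} $q$ at $v$ if
\begin{equation}\label{explain}
q_{j-1}=\dv E\quad\text{on }O_v\setminus\Lambda_j
\end{equation}
for some flow $E$ on allowed bonds. Put $\chi_{v,Z}(q)=0$ if some
$Z'\supset Z$ with $|Z'|<m$ explains $q$ at $v$, and $\chi_{v,Z}(q)=1$
otherwise. Write $\chi_v=\chi_{v,\emptyset}$. Evidently $\chi_{v,Z}$ is a
function of $q_{j-1}$ and depends only on $q|_{O_v}$. It increases with $Z$ and
equals $1$ if $|Z|=m$.

\begin{prop}[Few errors do not propagate]\label{correct}
Let $v$ have level $j$ and let $y$ have level $i<j$.
\begin{enumerate}
\item[(a)] $\chi_{v,Z}\circ r_u\le\chi_{v,Z}$ for every reset. The left side
vanishes if $O_v\subset O_u$ and $|Z|<m$.
\item[(b)] If $y_{j-1}$ is within $7b^{j-1}$ of $Z$, then $\chi_{v,Z}$ is
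constant on $y$-classes.
\item[(c)] On a $y$-class on which $q_j$ is not constant, $\chi_{y_j}=1$
identically.
\end{enumerate}
\end{prop}

\begin{proof}
Use $b^{j-1}$ as the unit of length. Assume (\ref{explain}), with $|Z|\le m$.
We claim that $\dv E_c(s_c)$ is the divergence of a flow on allowed bonds for
each cell $c\subset O_v$ of level $j$, and that
\begin{equation}\label{decode}
q_j=q_{j-1}-\dv E\quad\text{on }O_v .
\end{equation}

A face $c$ has at most $544m$ allowed bonds. By Prop.~\ref{flows}(b),
$E|_c-E_c(s_c)$ consists of loops and of paths between boundary points, each
inside a square of radius $2000m$ about a point of $Z$. Since $4000m<b$, such a
square meets the boundary of $c$ in a connected set. Drop the loops and reroute
the paths along this set. This gives $\dv E_c(s_c)=\dv(E|_c-E'_c)$, with $E'_c$
on allowed bonds of the grid.

After the faces are emptied, the configuration on $O_v$ is thus
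$q_{j-1}-\dv E+\dv E'$, with $E'$ on allowed bonds of the grid. An edge $c$ has
at most $4000m^2<b/3$ allowed bonds. It has no loop, and the path between its
ends has length $b$. Prop.~\ref{flows}(b) gives $E_c(s_c)=E'|_c$. This proves
the claim.

By (\ref{coord}), a reset subtracts from $q_{j-1}$ some of the
$\dv E_c(s_c)$ of level $\ge j$. Each of these either vanishes on
$O_v\setminus\Lambda_j$ or is covered by the claim. So explanations survive
resets. If $O_v\subset O_u$, then $E=0$ works after the reset. This is (a).

Within a $y$-class, $q_{j-1}$ changes by the divergence of a flow in
$B_{y_{j-1}}$. In (b) this flow is allowed for every $Z'\supset Z$, which
proves (b). For (c), suppose that $Z'$, with $|Z'|<m$, explains one member of
the class at $y_j$. Then $Z'\cup\{y_{j-1}\}$ explains all members, with the
same right side in (\ref{decode}). So $q_j$ is the same for all of them on
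$O_{y_j}\supset B_{y_j}$, and hence everywhere.
\end{proof}

\section{The corrected Lindbladian}

Let $\cR_u$ be the channel that measures the island charges in $O_u$ and then
applies the shifts that take $n$ to $r_un$. Its Kraus operators are hops. The
reset should also take account of charge that is still in the band, so we first
relax the band near $u$. For $u$ of level $j$, let $\theta_u(x)$ equal
$b^{j/2}$ for $|x-u|\le3b^j$, vanish for $|x-u|\ge4b^j$, and interpolate
linearly. Define
\[
\cC_u=\cR_u\exp\Bigl(\sum_x\theta_u(x)\cD_x\Bigr).
\]
The hierarchy ends with a channel $\cC_\infty$. It applies
$\lim_{\theta\to\infty}\exp(\theta\sum_x\cD_x)$, which leaves $\sum n_x=0$. It
then measures $n$, empties all cells and collects the rest at the origin, with
total dipole $-W(n)$. Thus $\cC_\infty\rho=(\tr\rho)|\psi_A\rangle\langle\psi_A|$.

With a lowest level $j_0\le k$, to be fixed in Theorem~\ref{threshold}, set
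\[
\cC=\sum_{j=j_0}^k\frac{\gamma_j}{\gamma_{j_0}}\sum_{u\text{ of level }j}(\cC_u-1)
+\gamma(\cC_\infty-1),\qquad \lin=\lin_0+\cC+\cV .
\]
Every term of $\lin_0+\cC$ conserves charge and annihilates
$|\psi_A\rangle\langle\psi_A|$.

\begin{rem}[Locality]
Dropping the $P(x,y)$ with $|x-y|>r$ turns $\cC_u$ into a channel supported
within $4b^j+r$ of $u$. By Duhamel's formula, this changes it by at most
$Cb^{3j}e^{-cr}$ in the completely bounded norm. Since
$\gamma_j=\exp(-b^{j\eta_0})$, the terms of $\cC$ of range $\ge r$ that touch a
given site have total norm $O(e^{-r^\eta})$, uniformly in $L$.
\end{rem}

\subsection{Doubling}

The modes $(P_Ac)_x$ overlap. For the analysis we make them orthogonal by
adding a fictitious second layer of fermions. It is kept in the state
$\bar\psi_A$ that fills $\Ran P_A^\perp$, with a smooth choice of phase. Let
$U_A$ be the second quantization of the self-adjoint unitary $p_A$ below, and
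define the isometry $T_A$ by
\[
p_A=\begin{pmatrix}P_A^\perp&P_A\\P_A&P_A^\perp\end{pmatrix},\qquad
T_A\varphi=U_A(\varphi\otimes\bar\psi_A).
\]
Call the fields of the two layers in the target space $\alpha_x$ and $\beta_x$.
Dropping the index $A$, we have
\begin{equation}\label{fields}
\alpha_xT=T(P^\perp c)_x,\qquad \beta_x^*T=T(Pc)^*_x .
\end{equation}
The number of excitations and the charge at $x$ are the commuting operators
\[
N_x=\alpha_x^*\alpha_x+\beta_x\beta_x^*,\qquad
q_x=n_x+\alpha_x^*\alpha_x-\beta_x\beta_x^* .
\]
Our sector is $\sum q_x=0$. From now on the functions of
Section~\ref{sec:pol} are evaluated at this $q$, unless another argument is
shown, and are regarded as operators.

Let $\hat\cD_x$ have the on-site jump operators $S_x\alpha_x$ and
$S_x^*\beta_x^*$. They commute with $q$. Put
\[
\cG_u=\sum_x\theta_u(x)\hat\cD_x-i[H_u,\cdot\,],\qquad
H_u=\dG(h_u\oplus-h_u),\quad h_u=-i[\theta_u,P_A].
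\]
We define $\hat\lin=\hat\lin_0+\hat\cC+\hat\cV$ by three replacements. In
$\lin_0$ and $\cC_\infty$, replace $\cD_x$ by $\hat\cD_x$ and $H_0$ by
$\Delta\sum N_x$. Replace $\cC_u$ by $\hat\cC_u=\cR_ue^{\cG_u}$. In $\cV$,
replace $c$ by $P^\perp\alpha+P\beta$. The result is again minimally coupled.

\begin{prop}[Doubling]\label{doubling}
$\hat\lin_{A,A'}(T_A\rho T_{A'}^*)=T_A(\lin_{A,A'}\rho)T_{A'}^*$. Moreover
$\partial_\mu T=-i(K_\mu+a_\mu)T$, where $a_\mu$ is a real number,
\[
K_\mu=i\,\dG\bigl((\partial_\mu p)p+p\,(0\oplus[\partial_\mu P,P])\,p\bigr),
\]
and
\begin{equation}\label{curv}
\bigl(\partial_\mu K_\nu-\partial_\nu K_\mu+i[K_\mu,K_\nu]\bigr)T=\Omega_{\mu\nu}T .
\end{equation}
\end{prop}

\begin{proof}
For the noise, the replacement is conjugation by $U_A$. The resets act only on
the islands. The jump operators of $\hat\cD_x$ are intertwined by
(\ref{fields}). What remains of $\cG_u$ is the operator
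\[
iH_u+\sum_x\theta(x)N_x=\tr\theta+\dG(g\oplus-g),\qquad
g=P\theta P+P^\perp\theta P^\perp+2P^\perp\theta P,
\]
where $\theta=\theta_u$. On $\Ran T$ the $\alpha$-modes in $\Ran P$ are empty
and the $\beta$-modes in $\Ran P^\perp$ are full. So $T$ intertwines this
operator with
\[
\dG(P^\perp\theta P^\perp)+\tr P\theta-\dG(P\theta P)
=\sum_{x,\pm}\theta(x)\Gamma_x^{\pm*}\Gamma_x^\pm,
\]
as required. The case of constant $\theta$ covers $\lin_0$ and $\cC_\infty$.

The formula for $\partial_\mu T$ follows from
$\partial_\mu\bar\psi=\dG([\partial_\mu P,P])\bar\psi-ia_\mu\bar\psi$, with
$a_\mu=i\langle\bar\psi,\partial_\mu\bar\psi\rangle$. The curvature of
$\bar\psi$ is $\partial_\mu a_\nu-\partial_\nu a_\mu=-\Omega_{\mu\nu}$, so
(\ref{curv}) says that $\partial_\mu\partial_\nu T=\partial_\nu\partial_\mu T$.
\end{proof}

\subsection{Perturbations}

A \emph{perturbation} of the doubled system is a sum of terms
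\[
\rho\mapsto[M\rho,M']+[M'^*,\rho M^*],
\]
where $M,M'$ are hops with at most $C$ factors. This covers dissipators and,
with $M=1$, Hamiltonians. Each term has a \emph{size} $\|M\|\|M'\|$. It is
assigned an anchor $x$ and a range $\ell$ such that all its labels are within
$\ell$ of $x$. The \emph{local strength} $\epsilon_x$ is the sum of
$\|M\|\|M'\|e^{c_0\ell/4}$ over the terms anchored at $x$.

The \emph{level} of a term is the least $i\ge0$ with $\ell\le b^i/2$. The term
then acts in a square $B_y\ni x$ with $y$ of level $i$, and so it preserves
$y$-classes. The terms at $x$ of level $\ge i$ have total size at most
$C\epsilon_xe^{-cb^i}$.

By Assumptions~\ref{band} and \ref{noise}, $\hat\cV$ is a perturbation with
$\epsilon_x\le C\epsilon$. For $u$ of level $j$, the slope of $\theta_u$ is at
most $b^{-j/2}$. So $H_u$ is a perturbation with $\epsilon_x\le Cb^{-j/2}$,
anchored within $4b^j$ of $u$. Those of its terms that touch $O_u$ have range
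at least $b^j$.

\section{Stationary states}

Write $\lin=\lin'+\gamma(\cC_\infty-1)$. On traceless operators
\begin{equation}\label{gap}
e^{t\lin}=e^{-\gamma t}e^{t\lin'},\qquad\text{so}\qquad\|\lin^{-1}\|\le\gamma^{-1}.
\end{equation}
Hence $\lin$ has a unique stationary state $\sigma$. The same holds for
$\hat\lin$, whose stationary state is $\hat\sigma=T\sigma T^*$. The gap $\gamma$
is far too small for perturbation theory. We show instead that the $\chi_v$
have small expectation, by placing them in a family of observables that obey a
closed system of differential inequalities. In this section the constants do
not depend on $j_0$.

\subsection{Trees of errors}

A \emph{tree} $\tau$ consists of nodes and has a root of level $k$. Each node
$v$ of level $j\ge1$ has a set $Z_v$ of at most $m$ children. They have level
$j-1$, lie within $2b^j$ of $v$, and are at least $8b^{j-1}$ apart. Such a node
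is \emph{active} if $|Z_v|<m$. A subtree with no active node is
\emph{complete}. Since $8m<b$, every node is the root of some complete subtree.
Define
\[
\Phi_\tau=\prod_v\chi_{v,Z_v},\qquad w_\tau=\prod_v\gamma_{j(v)}^{\,m-|Z_v|},
\qquad [\rho]=\max_\tau\frac{\tr(\Phi_\tau\rho)}{w_\tau}\quad(\rho\ge0),
\]
where $j(v)$ is the level of $v$ and the products run over active nodes.
Complete trees show that $\tr\rho\le[\rho]$. Any node $v$ of level $j\ge1$ is
the only active, childless node of some tree: take the chain of $v$ and give
each member below the root $m-1$ complete siblings. Therefore
\begin{equation}\label{rare}
\tr(\chi_v\rho)\le\gamma_j^m[\rho].
\end{equation}

The \emph{territory} of $v$ is the closed square of radius $3b^{j(v)}$ about
it. It contains $O_v$ and the territories of the children of $v$. The
territories of two siblings of level $j$ are at least $2b^j$ apart.

Let $\tau^\circ$ consist of the active nodes and their ancestors, and put
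\[
g_\tau(x)=\sum_{v\in\tau^\circ}\gamma_{j(v)}b^{-2j(v)}\,
\mathbf 1\bigl(|x-v|\le b^{j(v)+1}\bigr),\qquad
\gamma_\tau=\sum_{v\text{ active}}\gamma_{j(v)} .
\]
For a node $u$ of level $j$, let $\bar g_\tau(u)$ be the sum of $g_\tau(x)$
over $|x-u|\le4b^j$. Then
\begin{equation}\label{count}
g_\tau(x)\le C,\qquad \sum_xg_\tau(x)\le C\gamma_\tau,\qquad
\bar g_\tau(u)\le Cm^j .
\end{equation}
The first two bounds follow from $\sum_{l\ge j}\gamma_l\le C\gamma_j$. For the
third, a node of level $l$ contributes at most $C\gamma_l$. At most $C$ nodes
of each level $l\ge j$ contribute. Those of level $l<j$ descend from at most
$C$ nodes of level $j$, so there are at most $Cm^{j-l}$ of them.

Let $\Psi_{\tau,y}$ be the indicator of the union of those $y$-classes on which
$\Phi_\tau$ is not constant.

\begin{prop}[Closure]\label{closure}
For $y$ of level $i$, $x\in B_y$ and $\rho\ge0$,
\begin{equation}\label{psi}
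\tr(\Psi_{\tau,y}\rho)\le Ce^{(2m)^i}g_\tau(x)\,w_\tau[\rho].
\end{equation}
For any perturbation $\mathcal W$ with local strengths $\epsilon_x$,
\begin{equation}\label{pert}
|\tr(\Phi_\tau\mathcal W\rho)|\le Cw_\tau[\rho]\sum_x\epsilon_xg_\tau(x).
\end{equation}
\end{prop}

\begin{proof}
If $B_y$ misses the territory of the root, then $\Psi_{\tau,y}=0$. Otherwise
descend from the root. As long as the current node has level $\ge i+2$ and a
child whose territory meets $B_y$, pass to that child. There is at most one
such child. Let the descent stop at $v$, of level $j$.

The factors of $\Phi_\tau$ that belong to strict ancestors of $v$ are constant
on $y$-classes, by Prop.~\ref{correct}(b). So are those on the side branches,
whose territories miss $B_y$. Only the subtree of $v$ matters. Assume
$\Psi_{\tau,y}\ne0$. Then $v\in\tau^\circ$. Also $|x-v|\le b^{j+1}$, because
either $j>i$ or $j=k$. So $g_\tau(x)\ge\gamma_jb^{-2j}$. We now find a tree
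$\tau'$ with $\Psi_{\tau,y}\le\Phi_{\tau'}$.

If $j\le i+1$, replace the subtree of $v$ by a complete one. The old subtree
has at most $m^{j-l}$ nodes of level $l$, so
\[
\frac{w_{\tau'}}{w_\tau}\le\prod_{l=1}^j\gamma_l^{-m^{j-l+1}}\le e^{m^{j+1}}
\le Ce^{(2m)^i}\gamma_jb^{-2j}.
\]

If $j\ge i+2$, then $B_y$ misses the territories of the children of $v$, and
the only factor that varies is $\chi_{v,Z_v}$. So $v$ is active and $B_y$ meets
$O_v$. The node $z=y_{j-1}$ is therefore within $2b^j$ of $v$. By
Prop.~\ref{correct}(b) it is at least $8b^{j-1}$ from $Z_v$. Let $\tau'$ have
$z$ as a new, childless child of $v$. Consider a class on which $\Phi_\tau$
varies. There $\chi_{v,Z_v\cup\{z\}}$ is constant and dominates
$\chi_{v,Z_v}$, so it equals $1$. Also $q_{j-1}$ varies, so $\chi_z=1$ by
Prop.~\ref{correct}(c). Thus $\Psi_{\tau,y}\le\Phi_{\tau'}$, and
\[
w_{\tau'}/w_\tau=\gamma_{j-1}^m/\gamma_j=\gamma_j^3\le C\gamma_jb^{-2j}.
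\]
This proves (\ref{psi}).

A term of $\mathcal W$ contributes
$2\operatorname{Re}\tr([M',\Phi_\tau]M\rho)$ to (\ref{pert}). The operator
$[M',\Phi_\tau]M$ is unchanged when multiplied on both sides by
$\Psi_{\tau,y}$. So the contribution is at most
$4\|M\|\|M'\|\tr(\Psi_{\tau,y}\rho)$ in absolute value. Now use (\ref{psi}) and
$e^{(2m)^i}\le Ce^{c_0\ell/8}$.
\end{proof}

\subsection{The threshold}

Say that $u$ \emph{clears} $\tau$ if $O_u\supset O_v$ for an active node $v$.

\begin{prop}[One correction]\label{one}
Let $u$ have level $j\ge j_0$, with $j_0$ large. For $\rho\ge0$ and
$0\le s\le1$ put $\rho_s=e^{s\cG_u}\rho$, and let $N=\sum_{x\in O_u}N_x$. Then
\begin{gather}
[\rho_s]\le2[\rho],\qquad [N^{1/2}\rho_1N^{1/2}]\le Ce^{-b^{j/2}}[\rho],
\label{window}\\
\tr(\Phi_\tau\hat\cC_u\rho)\le\tr(\Phi_\tau\rho)
+Cb^{-j/2}\bar g_\tau(u)\,w_\tau[\rho].\label{clear}
\end{gather}
The term $\tr(\Phi_\tau\rho)$ can be omitted if $u$ clears $\tau$.
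\end{prop}

\begin{proof}
The $\hat\cD_x$ conserve $q$. So (\ref{pert}), applied to $H_u$, gives
\begin{equation}\label{drift}
\frac d{ds}\tr(\Phi_\tau\rho_s)\le Cb^{-j/2}\bar g_\tau(u)\,w_\tau[\rho_s].
\end{equation}
By (\ref{count}) and $m^2<b$, the coefficient $Cb^{-j/2}\bar g_\tau(u)$ is at
most $1/2$ for large $j_0$. Gr\"onwall's inequality gives the first bound in
(\ref{window}).

Next differentiate $\tr(\Phi_\tau N\rho_s)$. The $\hat\cD_x$ contribute
$-2b^{j/2}\tr(\Phi_\tau N\rho_s)$. The terms of $H_u$ that do not touch $O_u$
commute with $N$. By (\ref{pert}) they contribute at most
$w_\tau[N^{1/2}\rho_sN^{1/2}]$. For any other term $M$, the commutator
$[M,\Phi_\tau N]$ lives on the $y$-classes on which $\Phi_\tau$ does not vanish
identically. It contributes at most
$C\|M\|\|N\|\tr((\Phi_\tau+\Psi_{\tau,y})\rho_s)$. These terms have range
$\ge b^j$, and $\|N\|\le Cb^{2j}$. By (\ref{psi}) they add up to at most
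$Ce^{-cb^j}w_\tau[\rho]$. Gr\"onwall's inequality now gives
\[
[N^{1/2}\rho_1N^{1/2}]\le\bigl(\|N\|e^{1-2b^{j/2}}+Ce^{-cb^j}\bigr)[\rho],
\]
which completes (\ref{window}).

The channel $\cR_u$ takes $q$ to $q+r_un-n$. This equals $r_uq$ when $N=0$,
since then $q=n$ on $O_u$. Both configurations are always in the $y$-class of
$q$, with $y=u_{j+1}$. Hence
\[
\cR_u^*\Phi_\tau\le\Phi_\tau\circ r_u+N\Psi_{\tau,y}.
\]
Take the expectation in $\rho_1$. For the first term use
Prop.~\ref{correct}(a) and (\ref{drift}). By (\ref{psi}) and (\ref{window}),
the second is at most $C\exp((2m)^{j+1}-b^{j/2})g_\tau(u)w_\tau[\rho]$. This
suffices because $2m<\sqrt b$.
\end{proof}

\begin{thm}[Threshold]\label{threshold}
There are $j_0$ and $\epsilon_1>0$, independent of $L$, with the following
property. Let $\hat\lin_0+\hat\cC+\mathcal W$ be a Lindbladian, where
$\mathcal W$ is a perturbation with $\epsilon_x\le\epsilon_1$. Then its
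stationary state has $[\rho]\le1$. The condition $[\rho]\le1$ on states is
preserved by the evolution, also when $P$, $A$ and $\mathcal W$ depend
continuously on time.
\end{thm}

\begin{proof}
Let $\tau$ have an active node, and let $\kappa_\tau$ be the total rate of the
$\hat\cC_u$ that clear it. An active node of level $j>j_0$ clears $\tau$
itself, at a rate $\ge\gamma_j$. For an active node of level $\le j_0$, a
nearest node of level $j_0$ clears $\tau$, at rate $1$. By the count used for
(\ref{count}), each node of level $j_0$ arises in this way at most $Cm^{j_0}$
times. Hence $\gamma_\tau\le Cm^{j_0}\kappa_\tau$.

The term $\hat\lin_0$ conserves $q$. The channel $\hat\cC_\infty$ produces
$q=0$, where $\Phi_\tau$ vanishes. For the remaining terms use (\ref{pert}),
(\ref{clear}) and (\ref{count}), noting that a site is within $4b^j$ of at most
$81$ nodes of level $j$. For $z_\tau=\tr(\Phi_\tau\rho)/w_\tau$ we get
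\[
\dot z_\tau\le-\kappa_\tau\Bigl(z_\tau
-Cm^{j_0}\bigl(\epsilon_1+b^{-j_0/2}\bigr)[\rho]\Bigr).
\]
Choose first $j_0$ and then $\epsilon_1$ so that the coefficient of $[\rho]$ is
at most $1/2$. Complete trees have $z_\tau=1$.

In a stationary state every other tree has $z_\tau\le[\rho]/2$. There are
finitely many trees, so $[\rho]=1$. Along an evolution,
$\dot z_\tau\le-\kappa_\tau(z_\tau-1)$ as long as $[\rho]\le2$. By continuity,
$[\rho]\le1$ persists.
\end{proof}

We fix this $j_0$. For weak noise we then have $[\hat\sigma]\le1$.

\section{The current as a flux}

We measure the failure of $W$ to act as a dipole moment by a covariant
derivative. For an operator $M(A)$ and a super operator $\mathcal M_{A,A'}$,
put
\[
\nabla_\mu M=\partial_\mu M-i[W_\mu,M],\qquad
(\nabla_\mu\mathcal M)\rho=\frac{\partial}{\partial a_\mu}\,
e^{-ia\cdot W}\mathcal M_{A+a,A}(e^{ia\cdot W}\rho)\Big|_{a=0}.
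\]
On super operators $\nabla_\mu$ obeys the product rule, and it acts on the
operators to the left of $\rho$. For a hop that changes $q$ by $\delta$,
\begin{equation}\label{nabla}
\nabla M=iM\bigl(\dip\delta-W(q+\delta)+W(q)\bigr).
\end{equation}
The observables $W$ and $I$ are unbounded. Identities involving them are meant
as expectations on the weighted trace class $\cB$ of
Appendix~\ref{unbounded}.

\begin{thm}[The current is a flux]\label{flux}
With $G_\mu=W_\mu+K_\mu$,
\begin{equation}\label{fluxid}
I_\mu=\lin^*(T^*G_\mu T)+T^*R_\mu T,
\end{equation}
where $R_\mu$ is self-adjoint and $\|R_\mu\|\le L^C$. If $[\rho]\le1$, then
\begin{equation}\label{small}
\|R_\mu\rho^{1/2}\|_2+\|(\nabla_\mu K_\nu)\rho^{1/2}\|_2
+\|(\nabla_\mu\hat\lin)\rho\|_1\le L^C\gamma^{m/2}.
\end{equation}
Here the noise is assumed to have strength at most $1$.
\end{thm}

\begin{proof}
Let $\hat I_\mu$ be the current of $\hat\lin$, and put
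$R_\mu=\hat I_\mu-\hat\lin^*W_\mu$. By (\ref{current}),
$\tr(R_\mu\rho)=-i\tr((\nabla_\mu\hat\lin)\rho)$. Take the trace of the
intertwining relation in Prop.~\ref{doubling} and differentiate in $A$ at
$A'=A$. The result is $T^*\hat I_\mu T=I_\mu-\lin^*(T^*K_\mu T)$, which is
(\ref{fluxid}).

The claims about $R_\mu$ and $\nabla_\mu\hat\lin$ follow once we show that
$\|\nabla\hat\lin\|\le L^C$ and that
\begin{equation}\label{goal}
\|(\nabla\hat\lin)(\rho^{1/2}X)\|_1\le L^C\gamma^{m/2}\|X\|_2
\end{equation}
for all Hilbert--Schmidt $X$. We shall use that, for a channel $\cE$ and a
bounded $Y$,
\begin{equation}\label{cs}
\|Y\cE(\rho^{1/2}X)\|_1\le\bigl(\tr(Y^*Y\cE\rho)\bigr)^{1/2}\|X\|_2 .
\end{equation}
This is the Schwarz inequality for the sum over Kraus operators.

Let $\Pi$ be the projection on the configurations with $\chi_v=1$ for some $v$
of level $k$. By (\ref{rare}), $\tr(\Pi\rho)\le b^2\gamma^m[\rho]$. By
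Prop.~\ref{correct}(c), (\ref{exact}) and (\ref{nabla}), a hop acting in a
square $B_y$ of level $<k$ obeys $\nabla M=(\nabla M)\Pi$. The hops of a
perturbation obey $\|\nabla M\|\le C(L+\ell)\|M\|$, and the terms of level
$\ge k$ contribute $O(e^{-cL})$ in norm. This gives the required bounds for
$\hat\cV$, and also the bound on $\nabla_\mu K_\nu$.

We have $\nabla\hat\cD_x=0$ and $\nabla\hat\lin_0=0$. Also
$\nabla\hat\cC_\infty=0$, since its reset acts when $q=n$. There remains
\[
\nabla\hat\cC_u=\cR_u\int_0^1e^{(1-s)\cG_u}(\nabla\cG_u)e^{s\cG_u}\,ds
+(\nabla\cR_u)e^{\cG_u}.
\]
Only the perturbation $H_u$ contributes to the integral. It is treated like
$\hat\cV$, using (\ref{cs}) and $[\rho_s]\le2$. In the last term,
$(\nabla\cR_u)\rho=i\cR_u(D\rho)$ with
\[
D=W(r_un)-W(n)-W(q+r_un-n)+W(q).
\]
As $\|q-n\|_1\le CL^2$, we have $|D|\le CL^3$. If $u$ has level $\le k-2$, then
$D=D\Pi$, as before. If $u$ has level $\ge k-1$, we use that $D$ vanishes when
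$N=0$. By (\ref{window}), $\tr(N\rho_1)\le C\exp(-b^{(k-1)/2})\le C\gamma^m$.
In both cases (\ref{cs}) applies, and summing over $u$ gives (\ref{goal}).
\end{proof}

\section{Adiabatic response}

When $A$ changes slowly, the state is
$\sigma+\dot A_\nu\lin^{-1}\partial_\nu\sigma$ to first order \cite{AFGG}.
Following \cite{AFG}, the persistent current is $\tr(I_\mu\sigma)$ and the
response matrix is
\[
F_{\mu\nu}=\tr\bigl(I_\mu\lin^{-1}\partial_\nu\sigma\bigr).
\]
The electric field is $-\dot A$, so the conductivity tensor is $-F/L^2$. The
following is our main result.

\begin{thm}[Quantized response]\label{main}
Given $0<\eta<1/2$ and $d,C_0,c_0,\ell_0,\Delta$, there are $b$, $j_0$, $C$ and
$\epsilon_0>0$ such that the following holds. Let $L=b^{k+1}$ with $k\ge j_0$.
Let $P$ obey Assumption~\ref{band}, and let $\cV$ obey
Assumption~\ref{noise} with strength at most $\epsilon_0$. Then for every $A$
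the Lindbladian $\lin_0+\cC+\cV$ has a unique stationary state $\sigma$ in the
charge sector of the filled band, and
\[
|\tr(I_\mu\sigma)|\le Ce^{-L^\eta},\qquad
\Bigl|\frac{F_{\mu\nu}}{L^2}-\frac{\Ch(P)}{2\pi}\,\varepsilon_{\mu\nu}\Bigr|
\le Ce^{-L^\eta}.
\]
\end{thm}

\begin{proof}
Choose $\epsilon_0\le1$ so that Theorem~\ref{threshold} applies to $\hat\cV$.
Then (\ref{small}) holds for $\hat\sigma$. By (\ref{scales}) it is enough to
bound all errors by $L^C\gamma$. The persistent current is
$\tr(R_\mu\hat\sigma)$, by (\ref{fluxid}), and obeys this bound.

Put $\xi_\nu=\partial_\nu\hat\sigma-i[W_\nu,\hat\sigma]$. Differentiating
$\hat\lin\hat\sigma=0$ gives
\[
\hat\lin\xi_\nu=-(\nabla_\nu\hat\lin)\hat\sigma
-\bigl((\nabla_\nu\hat\lin)\hat\sigma\bigr)^*,
\]
and so $\|\xi_\nu\|_1\le L^C\gamma^{m/2-1}$ by (\ref{gap}). By
Prop.~\ref{doubling},
\[
T(\partial_\nu\sigma)T^*=\partial_\nu\hat\sigma+i[K_\nu,\hat\sigma]
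=i[G_\nu,\hat\sigma]+\xi_\nu .
\]
Thus the stationary states form an iso-spectral family up to $\xi_\nu$.
Inserting (\ref{fluxid}) and using $[W_\mu,W_\nu]=0$, we find
\begin{align*}
F_{\mu\nu}={}&i\tr\bigl([G_\mu,G_\nu]\hat\sigma\bigr)
+\tr(K_\mu\xi_\nu)+\tr(R_\mu\hat\lin^{-1}\xi_\nu)\\
&+\tr(W_\mu\partial_\nu\hat\sigma)
+i\tr\bigl(R_\mu\hat\lin^{-1}[G_\nu,\hat\sigma]\bigr).
\end{align*}
In the first term,
\[
i[G_\mu,G_\nu]=\partial_\mu K_\nu-\partial_\nu K_\mu+i[K_\mu,K_\nu]
-\nabla_\mu K_\nu+\nabla_\nu K_\mu .
\]
By (\ref{curv}) and (\ref{small}), this term is
$\Omega_{\mu\nu}+O(L^C\gamma^{m/2})$. The second and third terms are at most
$L^C\gamma^{m/2-2}$.

For the fourth, split $W_\mu$ according to whether $|W_\mu|\le\lambda$. The
bounded part commutes with $W_\nu$, so there $\partial_\nu\hat\sigma$ may be
replaced by $\xi_\nu$. The other part is at most $W_\mu^2/\lambda$ in absolute
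value, and Prop.~\ref{weights} applies to it. Optimizing over $\lambda$,
\[
|\tr(W_\mu\partial_\nu\hat\sigma)|
\le L^C\bigl(\lambda\gamma^{m/2-1}+\lambda^{-1}\gamma^{-5}\bigr)
=2L^C\gamma^{m/4-3}.
\]

For the fifth, write $\hat\lin^{-1}=-\int_0^\infty e^{t\hat\lin}dt$.
Prop.~\ref{weights} gives $\|\hat\sigma^{1/2}G_\nu\|_2\le L^C\gamma^{-1}$. We
estimate the integrand once by (\ref{gap}), and once by (\ref{cs}) with
$\cE=e^{t\hat\lin}$, which fixes $\hat\sigma$. This gives
\[
\bigl|\tr\bigl(R_\mu e^{t\hat\lin}[G_\nu,\hat\sigma]\bigr)\bigr|
\le L^C\gamma^{-1}\min\bigl(e^{-\gamma t},\gamma^{m/2}\bigr)
\le L^C\gamma^{m/4-1}e^{-\gamma t/2}.
\]
The integral is at most $2L^C\gamma^{m/4-2}$.

Since $m\ge16$, all errors are $O(L^C\gamma)$. Eq.~(\ref{chern}) finishes the
proof.
\end{proof}

\begin{exa}[Full rank]
Let the jump operators of $\cV$ include small multiples of $S_xc_x$, of
$S_x^*S_y$ for neighboring sites, of their adjoints, and of the projections on
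$n_x=0$. These act irreducibly on the charge sector. The support of a
stationary state is invariant under all jump operators, so $\sigma$ has full
rank. Every configuration occurs, and the Hall conductance is quantized all the
same.
\end{exa}

\begin{exa}[A leak: Example~\ref{leak} continued]
The jump operators $\sqrt\epsilon\,S_{x+e_1}S_x^*$ contribute $2\epsilon L^2$
to $I_1$ in every state. In the stationary state the corrector returns this
current to within $Ce^{-L^\eta}$, although it does not depend on $\epsilon$ or
on the direction of the leak.
\end{exa}

\begin{rem}
By a change of the unit of time, the theorem applies to any local noise and any
local interacting Hamiltonian as in Assumption~\ref{noise}, of whatever
strength, once $\lin_0+\cC$ is multiplied by a large enough constant.
\end{rem}

\subsection{Driving at a finite rate}

Theorem~\ref{main} takes the adiabatic limit at fixed $L$. In fact neither the
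driving nor the observation needs to be slow on the scale $\gamma^{-1}$.

\begin{thm}[Finite fields and pumps]\label{drive}
After decreasing $\epsilon_0$, independently of $L$, the following holds in the
setting of Theorem~\ref{main}. Let $\cV(t)$ be continuous, of strength at most
$\epsilon_0$. Let $A(t)$ and $P(t)$ be continuously differentiable, with $P(t)$
obeying Assumption~\ref{band} and
\[
|\dot A|\le\epsilon_0,\qquad \|\dot P(x,y)\|\le\epsilon_0e^{-c_0|x-y|}.
\]
Let $\dot\rho=\lin(t)\rho$, starting from the filled band with empty islands.
Then for all $t>0$,
\[
\frac1{tL^2}\Bigl|\int_0^t\Bigl(\tr(I_\mu\rho)
-i\tr P_A\bigl[\partial_\mu P_A,\tfrac d{dt'}P_A\bigr]\Bigr)dt'\Bigr|
\le\frac Ct+Ce^{-L^\eta}.
\]
\end{thm}

For fixed $P$ the subtracted term is $\Omega_{\mu\nu}\dot A_\nu$. So, in the
limit of large $L$, the mean current is exactly linear in the field and
perpendicular to it on a whole interval of fields. For periodic $P(t)$ it is
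the formula of Thouless for the quantized pump \cite{Thouless}.

\begin{proof}
Treat time as one more parameter, with $K_t$ and $\Omega_{\mu t}$ defined by
the total derivative $\frac d{dt}P_A$. Prop.~\ref{doubling} holds with the same
proof. Hence $\hat\rho=T\rho T^*$ evolves by $\hat\lin-i[K_t,\cdot\,]$, and
$K_t$ is a perturbation with $\epsilon_x\le C\epsilon_0$. Initially $q=0$, so
Theorem~\ref{threshold} gives $[\hat\rho]\le1$ at all times. The bound
(\ref{small}) holds with $K_t$ in place of $K_\nu$.

By (\ref{curv}),
$\frac d{dt}(T^*G_\mu T)=T^*(\nabla_\mu K_t)T-\Omega_{\mu t}$. Together with
(\ref{fluxid}) this gives
\[
\tr(I_\mu\rho)-\Omega_{\mu t}=\frac d{dt}\tr(G_\mu\hat\rho)
+\tr\bigl((R_\mu-\nabla_\mu K_t)\hat\rho\bigr).
\]
The last term is $O(e^{-L^\eta})$. Integrate, and use $\|K_\mu\|\le CL^2$ and
$\tr(|W|\hat\rho)\le CL^2$ (Prop.~\ref{extensive}).
\end{proof}

\section{Concluding remarks}

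Quantized transport does not require a pure stationary state, or a bath that is
matched to the band. It is enough that the dynamics return stray charge to
where it came from reliably enough for the current to be a flux. We have shown
that a quasi-local Lindbladian can do this for all weak, local, charge
conserving noise at once. The threshold obtained is very small, and we make no
claim about thermal baths. We do not know whether the corrector can be made
translation invariant or of finite range, whether islands of finite capacity
suffice, or whether fractional Hall states can be protected in the same way.

\appendix
\section{Unbounded charges}\label{unbounded}

Let $\Xi=1+\sum_jf_j(n)$, evaluated on the island charges, and let $\cB$ be the
space with norm $\|\rho\|_*=\|\Xi\rho\,\Xi\|_1$. We use it for both the
original and the doubled system; $T$ intertwines the two weights. Since
$|W(q)-W(n)|\le CL^3$, we have $|W|\le L^C\Xi$. The dipoles of the resets obey
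the same bound. Hence $W$, $W^2$ and $I$ define bounded functionals on $\cB$.

\begin{prop}[Weighted bounds]\label{weights}
$\lin$ is bounded on $\cB$, depends smoothly on $A$, and is invertible on the
traceless part of $\cB$. Moreover $\|\sigma\|_*\le L^C\gamma^{-2}$ and
$\|\partial_\nu\sigma\|_*\le L^C\gamma^{-5}$. The same holds for $\hat\lin$ and
$\hat\sigma$.
\end{prop}

\begin{proof}
A hop with at most $C$ factors changes $\Xi$ by at most $CL$. The resets do not
increase $\Xi$. As channels they do not depend on $A$, because the phase of
each Kraus operator cancels. During the relaxation that precedes a reset, $n$
changes only by jumps that remove an excitation. There are at most $2dL^2$ such
jumps, so $\Xi$ changes by at most $L^C$.

The norm on $\cB$ of a completely positive map $\cE$ is
$\|\Xi^{-1}\cE^*(\Xi^2)\Xi^{-1}\|$. With Duhamel's formula, these observations
show that $\lin$ is smooth on $\cB$ and that $\lin$ and $\partial_\nu\lin$ have
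norm at most $L^C$ there. They also give
\[
\lin'^*\,\Xi^2\le L^C\Xi\le\tfrac12\gamma\,\Xi^2+L^{2C}\gamma^{-1}.
\]
So $e^{t\lin'}$ has norm at most $L^C\gamma^{-2}e^{\gamma t/2}$ on $\cB$, with a
new $C$. By (\ref{gap}), $\lin^{-1}$ has norm at most $L^C\gamma^{-3}$. The
claims follow from
\[
\sigma=\gamma\int_0^\infty e^{-\gamma t}e^{t\lin'}|\psi_A\rangle\langle\psi_A|\,dt,
\qquad \partial_\nu\sigma=-\lin^{-1}(\partial_\nu\lin)\sigma. \qedhere
\]
\end{proof}

\begin{prop}[The polarization is extensive]\label{extensive}
Along the evolution of Theorem~\ref{drive}, $\tr(|W|\hat\rho)\le CL^2$ at all
times.
\end{prop}

\begin{proof}
The state stays in $\cB$ and obeys $[\hat\rho]\le1$. Fix $1\le j\le k+1$. Let
$f$ be a $2$-Lipschitz function of $q$ that depends only on $q_{j-1}$. For a
perturbation $\mathcal W$ and $\rho\ge0$,
\begin{equation}\label{lip}
|\tr(f\,\mathcal W\rho)|\le C\gamma_j^4[\rho]\sum_x\epsilon_x .
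\end{equation}
Indeed, $\|[M',f]\|\le C\|M'\|$. By Prop.~\ref{correct}(c), a term of level
$\le j-2$ contributes only on classes where $\chi_{y_{j-1}}=1$. By (\ref{rare})
these have weight at most $\gamma_{j-1}^m[\rho]=\gamma_j^4[\rho]$. The other
terms at $x$ have total size at most
$C\epsilon_xe^{-cb^{j-1}}\le C\epsilon_x\gamma_j^4$.

Let $u$ have level $l$. The functions $\cR_u^*f_j$ and $f_j\circ r_u$ differ by
at most $4N$. If $l\le j-3$, they differ only where $\chi_{u_{j-1}}=1$. If
$l\ge j-2$, then $e^{-b^{l/2}}\le C\gamma_j^4$. In both cases (\ref{window})
bounds the expectation of the difference in $e^{\cG_u}\hat\rho$ by
$C\gamma_j^4$. Now apply (\ref{lip}) to $H_u$ and to $f=f_j\circ r_u$, which is
$f_j$ with some summands omitted. We get
\[
\tr(f_j\hat\cC_u\hat\rho)\le\tr\bigl((f_j\circ r_u)\hat\rho\bigr)+Cb^{2l}\gamma_j^4 .
\]
There are $L^2b^{-2l}$ nodes of level $l$. Every coordinate that enters $f_j$
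is reset at a rate of at least $\gamma_j$; for $j=k+1$ this is done by
$\hat\cC_\infty$. Adding (\ref{lip}) for $\hat\cV$ and $K_t$, we find
\[
\frac d{dt}\tr(f_j\hat\rho)\le-\gamma_j\tr(f_j\hat\rho)+CL^2\gamma_j^4 .
\]
Initially $f_j=0$, so $\tr(f_j\hat\rho)\le CL^2\gamma_j^3$. The claim follows
from $|W|\le\sum_jb^jf_j$.
\end{proof}

\end{document}
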